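\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dob}{\beta_{\rm dob}}
\newcommand{\nmix}{n_{\rm mix}}

\begin{document}

\title{The spectral gap and the mixing time of the particle Gibbs sampler for continuous time Feynman-Kac measures}
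\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The particle Gibbs sampler of Arnaudon and Del Moral is a reversible Markov chain on paths of length $t$, driven by $N$ interacting particles. It is known to contract at rate $Ct/N$ when $N>Ct$. This article determines its speed of convergence for every $N\geq 2$ and for arbitrarily long horizons. Let $\alpha$ be the probability, at equilibrium, that one step of the sampler renews the whole path. Under the mixing condition of Arnaudon and Del Moral and a non-degeneracy condition, we prove that the spectral gap equals $\alpha\,e^{O(\log N/N)}$ and that the worst case mixing time is of order $1/\alpha$. The constants depend neither on $N$ nor on $t$. We also show that $\log\alpha=-\Sigma_t/N+O(1/N+t/N^2)$ for an explicit quantity $\Sigma_t$ of order $t$. The proofs rest on a Harnack inequality for particle systems with two frozen lines and on a Hardy type inequality along the time axis.\\

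\emph{Keywords}: Feynman-Kac formulae, particle Gibbs samplers, ancestral lines, spectral gap, mixing times, Harnack inequalities.\\

\emph{Mathematics Subject Classification}: 60K35, 60J22, 65C05, 47D08.
\end{abstract}

\section{Introduction}

Feynman-Kac path measures describe the smoothing distribution of a partially observed signal, the trajectory of a particle conditioned to survive in an absorbing medium, and imaginary time path integrals. They are commonly approximated by the ancestral lines of a genetic type particle system~\cite{dm-2000}. The particle Gibbs sampler of Andrieu, Doucet and Holenstein~\cite{adh} removes the bias of this approximation by iteration. One ancestral line is frozen, a new system is run around it, and a new line is selected.

For discrete generation models, Chopin and Singh~\cite{cs} proved that this chain is uniformly ergodic. Andrieu, Lee and Vihola~\cite{alv} and Lindsten, Douc and Moulines~\cite{ldm} obtained minorization conditions. For strongly mixing models with $N$ particles and horizon $t$, these give the rate $1-e^{-Ct/N}$. Expansions in powers of $1/N$, which yield contraction coefficients of order $t/N$, are developed in~\cite{dj,dkp}. In continuous time, Arnaudon and Del Moral~\cite{ad} derived the sampler from a duality formula and proved that it contracts at rate $Ct/N$.

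These results show that a number of particles proportional to the horizon is sufficient. They do not identify the rate when $t/N$ is of order one, and when $t/N$ is large they leave the mixing time undetermined by an exponential factor. The purpose of this article is to find the spectral gap and the mixing time of the continuous time sampler in all these regimes at once.

\subsection{Statement of the main results}

Let $X$ be a c\`adl\`ag Markov process on a Polish space $S$, with transitions $P_{s,u}$. Let $V_s(z)$ be a measurable function with $0\leq V\leq v<\infty$. The Feynman-Kac probability measure $\QQ_t$ on the set $D_t(S)$ of c\`adl\`ag paths indexed by $[0,t]$ is given by
$$
\QQ_t(F)~\propto~\EE\left(F((X_s)_{s\leq t})\,\exp\left[-\int_0^tV_s(X_s)\,ds\right]\right).
$$
We write $\eta_t$ for its terminal marginal and we set $\lambda_t:=\eta_t(V_t)$.

The particle Gibbs transition $\KK_t(x,dy)$ of~\cite{ad}, with $N\geq2$ particles, is defined as follows. The path $x$ is frozen, and $N-1$ free particles start independently from $\eta_0$ and move as copies of $X$. A free particle located at $z$ jumps onto each of the other free particles at rate $V_s(z)/N$, and onto the frozen path at rate $2V_s(z)/N$. It then adopts the ancestral line of its target. The new path $y$ is chosen uniformly among the $N$ ancestral lines at time $t$, the frozen one included.

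The \emph{branching time} $\sigma$ is the time at which the selected line was born from the frozen path. We set $\sigma=\infty$ if the frozen path itself is selected. We set $\sigma=0$ if the selected line goes back to one of the initial free particles, and we then speak of a \emph{refresh}. The refresh probability at equilibrium is
$$
\alpha_{N,t}:=\int\QQ_t(dx)~\PP_x(\sigma=0).
$$

We assume throughout that there exist $\tau,\rho>0$ and probability measures $\mu_s$ such that
\begin{align*}
(H_0)&\qquad \rho\,\mu_s(dz')\leq P_{s,s+\tau}(z,dz')\leq\rho^{-1}\mu_s(dz')\quad\mbox{for all $s\geq0$ and $z\in S$,}\\
(H_\star)&\qquad \inf_{s\geq\tau}\lambda_s>0,\quad\mbox{and the law of $(X_s)_{s\leq\tau}$ is not a Dirac mass.}
\end{align*}
Condition $(H_0)$ is the one used in~\cite{ad}. It remains true when $\tau$ is increased, so $(H_\star)$ only asks that $\liminf\lambda_s>0$ and that $X$ is not deterministic. The letters $c$ and $C$ denote positive constants that depend only on $(\tau,\rho,v,\inf_{s\geq\tau}\lambda_s)$.

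The Dobrushin coefficient $\dob(\KK_t^n)$ is the best constant in the inequality
$$
\Vert\mu\KK_t^n-\mu'\KK_t^n\Vert_{\rm tv}\leq\dob(\KK_t^n)~\Vert\mu-\mu'\Vert_{\rm tv}.
$$
In this notation, the estimate proved in~\cite[Theorem 1.2]{ad} is
\begin{equation}\label{ad-bound}
\dob(\KK_t^n)\leq(C\,(t\vee1)/N)^n.
\end{equation}
The operator $\KK_t$ is self-adjoint and non-negative on $L^2(\QQ_t)$, and we write $1-\gap(\KK_t)$ for its norm on centered functions. The mixing time is $\nmix:=\min\{n:\dob(\KK_t^n)\leq1/2\}$.

Our first main result identifies the spectral gap.

\begin{theo}[Spectral gap]\label{theo-gap}
For any $N\geq2$ and $t\geq\tau$ we have
$$
\left\vert\log\frac{\gap(\KK_t)}{\alpha_{N,t}}\right\vert\leq C~\frac{\log(2+t\wedge N)}{N}.
$$
Thus the ratio $\gap(\KK_t)/\alpha_{N,t}$ lies between two positive constants, and it tends to $1$ as $N\to\infty$, uniformly in $t$.
\end{theo}

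The second one shows that the same quantity governs the convergence from the worst initial path.

\begin{theo}[Mixing time]\label{theo-mix}
For any $N\geq2$ and $t\geq\tau$ we have
$$
c/\alpha_{N,t}\leq\nmix\leq C/\alpha_{N,t}.
$$
In addition, for any $n\geq1$,
$$
(1-\gap(\KK_t))^n\leq\dob(\KK_t^n)\leq\min\left\{2e^{-c\,n\,\alpha_{N,t}},~(1-e^{-Ct/N})^n\right\}.
$$
\end{theo}

It remains to compute $\alpha_{N,t}$. Consider the normalized semigroup
$$
\oQ_{s,u}(f)(z):=\EE\left(f(X_u)\exp\left[-\int_s^u(V_r(X_r)-\lambda_r)\,dr\right]~\Big|~X_s=z\right)
$$
and set
$$
h_s:=\oQ_{s,t}(1)\qquad\mbox{and}\qquad\Sigma_t:=2\int_0^t\lambda_s~\eta_s(h_s^2)\,ds.
$$
For time homogeneous models, let $\eta_\infty:=\lim\eta_s$ and $\lambda:=\eta_\infty(V)$. Let $h$ be the positive eigenfunction of the Feynman-Kac semigroup, normalized by $\eta_\infty(h)=1$, and set $\Theta:=2\lambda\,\eta_\infty(h^2)$.

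\begin{theo}[Refresh probability]\label{theo-alpha}
For any $N\geq2$ and $t\geq\tau$ we have $e^{-Ct/N}\leq\alpha_{N,t}\leq e^{-ct/N}$ and
$$
\left\vert\log\alpha_{N,t}+\frac{\Sigma_t}{N}\right\vert\leq C\left(\frac1N+\frac{t}{N^2}\right).
$$
For time homogeneous models, $\vert\Sigma_t-\Theta t\vert\leq C$, and there exist numbers $\Theta_N$ such that
$$
c~e^{-\Theta_Nt/N}\leq\alpha_{N,t}\leq C~e^{-\Theta_Nt/N}\qquad\mbox{and}\qquad\vert\Theta_N-\Theta\vert\leq C/N.
$$
\end{theo}

Theorems~\ref{theo-gap}, \ref{theo-mix} and~\ref{theo-alpha} are proved in Sections~\ref{sec-gap}, \ref{sec-mix} and~\ref{sec-refresh} respectively.

Condition $(H_\star)$ is not assumed in~\cite{ad}. For time homogeneous models it only excludes deterministic processes and potentials that vanish $\eta_\infty$-almost everywhere. The bound $(1-e^{-Ct/N})^n$, which already contains (\ref{ad-bound}), is proved without it. We do not claim that the logarithm in Theorem~\ref{theo-gap} is optimal.

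\subsection{Illustrations and comments}

\subsubsection{Regimes and the choice of the number of particles}

Since $ct\leq\Sigma_t\leq Ct$, the theorems have the following consequences.
\begin{itemize}
\item If $t\to\infty$ and $t/N\to0$, then $1-\gap(\KK_t)\sim\Sigma_t/N$. In this regime the order $t/N$ in (\ref{ad-bound}) is optimal for every model.
\item If $N\to\infty$ and $t=o(N^2)$, then $\gap(\KK_t)\sim e^{-\Sigma_t/N}$. For time homogeneous models with $t/N\to\theta$, the gap tends to $e^{-\Theta\theta}$.
\item For time homogeneous models and any fixed $N$, the relaxation time and the mixing time are both of exact order $e^{\Theta_Nt/N}$.
\end{itemize}
When $N=2$, a refresh occurs exactly when the free particle never jumps and is selected. Hence $\Theta_2=2\lambda$, which differs from $\Theta$ unless $h$ is almost everywhere constant.

The cost of one step is proportional to $N$. As $t\to\infty$, any minimizer of $N/\gap(\KK_t)$ is of order $t$, because $\gap(\KK_t)\leq Ce^{-ct/N}$. In that range $N/\gap(\KK_t)\sim Ne^{\Sigma_t/N}$. The optimal choice is therefore $N\sim\Sigma_t$. Equivalently, $N$ should be tuned so that the refresh frequency, which can be read off a run of the sampler, is $1/e$.

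\subsubsection{Comparisons with existing approaches}

The bound (\ref{ad-bound}) and those of~\cite{alv,ldm} iterate a one step estimate that is uniform in the frozen path. In general such an estimate cannot give Theorem~\ref{theo-mix}. Indeed, if $\eta_0$ has no atoms, the event $\{y_0=x_0\}$ shows that $1-\dob(\KK_t)\leq\inf_x\PP_x(\sigma=0)$. For a time homogeneous model, formula (\ref{quenched}) below then gives
$$
1-\dob(\KK_t)\leq\exp\left[-2\lambda\,(\sup h)~t/N+C(1/N+t/N^2)\right].
$$
We have $2\lambda\sup h>\Theta$ unless $h$ is almost everywhere constant. For large $N$, one step estimates thus lose a factor that is exponential in $t/N$. The chain does better because it replaces an unfavourable path piece by piece, starting from the terminal time.

The constant $\Theta$ was found by Tough~\cite{tough} as the rate of the Wright-Fisher scaling limit of Fleming-Viot particle systems. Kingman limits for the genealogies of discrete generation models are proved in~\cite{bjjk}. These works concern a single run of the particle system. In discrete time, backward sampling leads to a different and much faster chain~\cite{klsv-mix}. It uses one step transition densities and is not considered here.

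Several of our tools are borrowed. Systems with two frozen lines were introduced in discrete time in~\cite{alv}. Lemma~\ref{lem-coupling} is a continuous time counterpart of the forgetting theorem of~\cite{klsv-forget}. It needs a different proof, since our particles are not conditionally independent. The truncation in Lemma~\ref{lem-green} comes from the theory of elliptic equations with measure data~\cite{bg}. The use of a maximal function to pass from stopping times to mixing times follows~\cite{bhp}.

\section{Some preliminary results}

\subsection{Basic notation}

We rescale time so that $\tau=1$, we fix $t\geq1$, and we write $\QQ$, $\KK$ and $\alpha$ for $\QQ_t$, $\KK_t$ and $\alpha_{N,t}$. Test functions are bounded and measurable, and $\Vert f\Vert$ is the uniform norm. We write $A\asymp B$ when $cB\leq A\leq CB$, and $A=O(B)$ when $\vert A\vert\leq CB$. These bounds are uniform in $N$ and in all times, paths and configurations. The letter $N_0$ denotes a sufficiently large constant. In arguments restricted to $N<N_0$, constants may therefore depend on $N$.

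For $r>0$, let $\Fa_r$ be the $\sigma$-field on $D_t(S)$ generated by the path up to time $r\wedge t$. By convention, \emph{$\Fa_0$ is trivial}. For a configuration $\omega=(\omega^i)_i$, we write $m(\omega)$ for its empirical probability measure and $\omega^{-i}$ for the configuration with the $i$-th point removed.

All the jumps considered below have bounded rates and can be obtained by thinning an independent Poisson process. We only use the simple Markov property of $X$, and we make no assumption on its generator.

\subsection{Feynman-Kac semigroups}

We have $\eta_s\oQ_{s,u}=\eta_u$, and in particular $\eta_s(h_s)=1$. Condition $(H_0)$ implies that for some constant $\beta>0$,
\begin{equation}\label{stab}
\oQ_{s,u}(1)\asymp1,\qquad\mbox{and}\qquad\Vert\oQ_{s,u}(f)\Vert\leq Ce^{-\beta(u-s)}\Vert f\Vert\quad\mbox{when}\quad\eta_u(f)=0.
\end{equation}
See~\cite{dm-stab} and~\cite[Section 3.4]{ad}. It also implies that $\eta_{s+1}\asymp\mu_s$. Together with $(H_\star)$ this gives
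\begin{equation}\label{PV}
P_{s,u}(z,\cdot)\asymp\eta_u\qquad\mbox{and}\qquad P_{s,u}(V_u)\geq c\qquad\mbox{for}\quad u\geq s+1.
\end{equation}

Under $\QQ$ the coordinate process is Markov, with marginals $h_s\eta_s$. Started from $z$ at time $s$, its law is
$$
\QQ_{s,z}(dy):=\frac1{h_s(z)}\exp\left[-\int_s^t(V_r(y_r)-\lambda_r)\,dr\right]\PP_{s,z}(dy),
$$
where $\PP_{s,z}$ is the corresponding law of $X$. For $s+1\leq u\leq t$, the law of $y_u$ under $\QQ_{s,z}$ has a density $p_{s,u}(z,\cdot)$ with respect to $h_u\eta_u$. By (\ref{stab}) and (\ref{PV}) we have $p_{s,s+1}\asymp1$. After decreasing $\beta$ if necessary, Doeblin's argument gives
\begin{equation}\label{dens}
\vert\log p_{s,u}\vert\leq Ce^{-\beta(u-s)}.
\end{equation}

For $0<r<t$, let $\QQ^x_r$ be the law of the path that follows $x$ up to time $r$ and then continues with law $\QQ_{r,x_r}$. Set $\QQ_0^x:=\QQ$, and $\QQ^x_r:=\delta_x$ for $r\geq t$. Thus $\QQ^x_r$ is a version of $\QQ(\cdot\,|\,\Fa_r)$ which is defined for every $x$.

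\subsection{Particle models with two frozen lines}

Fix two paths $x$ and $y$. Consider $N':=N-2$ particles $\xi^i$ that move as copies of $X$. Each of them jumps onto each of the others at rate $V_r(\xi^i_r)/N$, and onto each of $x_r$ and $y_r$ at rate $2V_r(\xi^i_r)/N$. For this system, started from $\omega\in S^{N'}$ at time $s$, we set
$$
\Ra_{s,u}(F)(\omega):=\EE\left(F(\xi_u)\exp\left[\int_s^u\Big(\frac1N\sum_iV_r(\xi^i_r)-\lambda_r\Big)dr\right]\right),
$$
$$
w_s=w^{x,y}_s:=\Ra_{s,t}(1)\qquad\mbox{and}\qquad W_s(x,y):=\eta_s^{\otimes N'}(w_s^{x,y}).
$$
The last two quantities are symmetric in $(x,y)$ and depend only on the paths after time $s$. We set $W_s:=1$ for $s\geq t$.

The following many-to-one formula connects this model with the sampler.

\begin{lem}\label{lem-spine}
Start the system with the single frozen line $x$ at time $s$ from $(z,\omega)\in S\times S^{N'}$. The expected sum of $F$ over the ancestral lines on $[s,t]$ of the final descendants of the particle at $z$ is
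$$
h_s(z)\int F(y)~w_s^{x,y}(\omega)~\QQ_{s,z}(dy).
$$
\end{lem}
\begin{proof}
Give the label $1$ to the particle at $z$. When another particle jumps onto it, the two carry the same line and play exchangeable roles. Their descendants therefore contribute the same conditional expectation. We apply this at the successive jumps onto particle $1$, whose number $J$ is dominated by a Poisson variable. The expected sum is thus $\EE(2^JF(\xi^1)\,;\,\mbox{particle $1$ never jumps})$.

The total jump rate of particle $1$ is $(N-2+2)V/N=V$. Given its free path $y$, it does not jump with probability $\exp[-\int_s^tV_r(y_r)dr]$. The factor $2^J$ doubles the rate of the jumps onto $y$ and produces the weight $\exp[N^{-1}\int_s^t\sum_{i\neq1}V_r(\xi^i_r)dr]$. This is the desired formula.
\end{proof}

The same argument applies to the ordinary $N$-particle system, in which each particle jumps onto each of the others at rate $V/N$. Writing $\mathbb{X}_t$ for its ancestral lines, we obtain the following case of the duality formula of~\cite{ad}:
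\begin{equation}\label{positive}
\QQ(f\,\KK f)=\EE\left(m(\mathbb{X}_t)(f)^2\exp\left[-\int_0^t(m(\xi_r)(V_r)-\lambda_r)dr\right]\right)\geq0.
\end{equation}

Now apply Lemma~\ref{lem-spine} to the initial particles and to the particles born from the frozen path. This decomposes $\KK$ according to the value of $\sigma$:
\begin{equation}\label{decomp}
\KK(x,dy)=k_0(x,y)\,\QQ(dy)+\int_0^tk_r(x,y)\,\QQ^x_r(dy)\,dr+\frac1N\,\delta_x(dy),
\end{equation}
where, for $0<r<t$,
\begin{equation}\label{def-k}
k_0:=\frac{N-1}N\,W_0\qquad\mbox{and}\qquad k_r(x,y):=\frac{2h_r(x_r)}{N^2}~\EE_x\sum_iV_r(\xi_r^i)~w_r^{x,y}(\xi_r^{-i}).
\end{equation}
Applying it instead to the free particles present at time $r<t$, we find that $a_r(x):=\PP_x(\sigma\leq r)$ is given by
\begin{equation}\label{def-a}
a_r(x)=\frac1N~\EE_x\sum_ih_r(\xi^i_r)\int w_r^{x,y}(\xi_r^{-i})~\QQ_{r,\xi^i_r}(dy).
\end{equation}
For $r\geq t$ we have $a_r=1-1/N$. We set $\oa_r:=\QQ(a_r)$, so that $\alpha=\oa_0$.

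Under $\PP_x$, the law of $\xi_r$ depends only on $x$ up to time $r$. Hence $k_r$ is symmetric on pairs of paths that agree on $[0,r]$. Let $\KK^B$ be the part of $\KK$ with $\sigma\in B$. For $B\subset(r,\infty]$ and for every $x$, the operator $\KK^B$ is then self-adjoint on $L^2(\QQ_r^x)$. For $r<t$ we set
$$
\Ia_r(f)(x):=\frac12\iint(f(x')-f(y))^2\,k_r(x',y)\,\QQ^x_r(dx')\,\QQ_r^x(dy),\qquad\Ea_r^x(f):=\int_r^t\QQ^x_r(\Ia_s(f))\,ds.
$$
The Dirichlet forms of the chain, and of the chain killed when $\sigma\leq r$, are
\begin{equation}\label{forms}
\begin{split}
\Ea(f):=\QQ(f\,(I-\KK)f)&=\Ia_0(f)+\Ea^x_0(f),\\
\QQ_r^x(f\,(I-\KK^{(r,\infty]})f)&=\QQ^x_r(a_rf^2)+\Ea^x_r(f).
\end{split}
\end{equation}
By (\ref{positive}), $\gap(\KK)$ is the infimum of $\Ea(f)/\Var_\QQ(f)$.

\section{Perturbation analysis}

In this section the paths $x$ and $y$ are fixed and arbitrary. We set $H_s(\omega):=m(\omega)(h_s)$, with $H_s:=1$ when $N=2$, and
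$$
\chi_s:=2\lambda_sh_s,\qquad\ochi_s:=2\lambda_s\,\eta_s(h_s^2),\qquad e_s:=\chi_s(x_s)+\chi_s(y_s)-\ochi_s.
$$
Observe that $\ochi_s$ is the mean of $\chi_s(x_s)$ under $\QQ$.

\subsection{Semigroup estimates}

\begin{prop}\label{prop-exp}
For any $s\leq u\leq t$ we have
$$
\Ra_{s,u}(1/H_u)=\frac1{H_s}~\exp\left[-\frac1N\int_s^ue_r\,dr+O\Big(\frac1N+\frac{u-s}{N^2}\Big)\right].
$$
\end{prop}
\begin{proof}
For $N<N_0$ this only says that $\Ra_{s,u}(1)=e^{O(1+u-s)}$, which is clear. Let $N\geq N_0$. By the semigroup property we may assume that $u-s\leq N$.

\emph{Step 1: an exact identity.} Let $g_r=\oQ_{r,u}(g_u)$, where $g_u$ is bounded and complex valued. Then $g_r(X_r)-\int^r(V-\lambda)g$ is a martingale. At time $r$, write $g^i:=g_r(\omega^i)$, $V^i:=V_r(\omega^i)$, $g^x:=g_r(x_r)$, $g^y:=g_r(y_r)$ and $m:=m(\omega)$. Set $\Pi:=\prod_i(1-\theta g^i)$, and let $\Pi_i$ and $\Pi_{ij}$ be the same product without the indicated factors. The free motion, the jumps and the potential contribute to the drift of $\Pi$ the respective terms
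$$
-\theta\sum_i(V^i-\lambda_r)\,g^i\,\Pi_i,\qquad
\frac\theta N\sum_iV^i\,\Pi_i\Big[(N+1)g^i-\sum_{j\neq i}g^j-2g^x-2g^y\Big],
$$
$$
\mbox{and}\qquad\frac1N\sum_iV^i(1-\theta g^i)\,\Pi_i-\lambda_r\Pi.
$$
The terms in $V^ig^i\Pi_i$ cancel. Since $\Pi_{ij}-\Pi_i=\theta g^j\Pi_{ij}$, the total drift is
$$
\Gamma:=-\lambda_r\,\partial_\theta(\theta\Pi)+\frac1N\sum_iV^i\Big[\partial_\theta(\theta\Pi_i)+\theta^2\sum_{j\neq i}(g^j)^2\,\Pi_{ij}-2\theta(g^x+g^y)\,\Pi_i\Big].
$$
For a small constant $\theta_\star$, set $U_r[g]:=N'\int_0^{\theta_\star}\Pi\,d\theta$ and $G_r[g]:=N'\int_0^{\theta_\star}\Gamma\,d\theta$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\Ra_{s,u}(U_u[g])-U_s[g]=\int_s^u\Ra_{s,r}(G_r[g])\,dr.
\end{equation}

Suppose that $\Vert g_r-h_r\Vert\leq\frac12\inf h_r$. For $\theta\leq\theta_\star$, each of the products $\Pi,\Pi_i,\Pi_{ij}$ is then $O(e^{-cN\theta})$, and it differs from $e^{-N'\theta m(g_r)}$ by $O((\theta+N\theta^2)e^{-cN\theta})$. The $\theta$-derivatives in $\Gamma$ integrate to exponentially small boundary terms. We obtain
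\begin{equation}\label{laplace}
\begin{split}
U_r[g]&=\frac1{m(g_r)}+O(1/N),\\
N\,G_r[g]&=2m(V_r)\left[\frac{m(g_r^2)}{m(g_r)^3}-\frac{g^x+g^y}{m(g_r)^2}\right]+O(1/N).
\end{split}
\end{equation}
Taking $g=h$ and using Gronwall's lemma, we get $\Ra_{s,r}(1)\leq C$ for $r-s\leq N$.

\emph{Step 2: an averaging estimate.} Let $\Vert f\Vert,\Vert f'\Vert\leq C$ and $\eta_u(f)=0$. We claim that
\begin{equation}\label{average}
\left\vert\Ra_{s,u}\left(m(f)\,m(f')/H_u^3\right)\right\vert\leq C\,(e^{-\beta(u-s)}+1/N).
\end{equation}
Take $g_r=h_r+z\,\oQ_{r,u}(f)+z'\,\oQ_{r,u}(f')$. Both sides of (\ref{duhamel}) are polynomials in $(z,z')\in\mathbb{C}^2$, and we compare the coefficients of $zz'$. By (\ref{stab}), the estimates (\ref{laplace}) hold at time $r$ for $\vert z\vert\leq ce^{\beta(u-r)}$ and $\vert z'\vert\leq c$. By Cauchy's inequality, the coefficient is $O(e^{-\beta(u-r)}/N)$ in $G_r$, it is $O(e^{-\beta(u-s)})$ in $U_s$, and it is $2m(f)m(f')/H_u^3+O(1/N)$ in $U_u$. This proves (\ref{average}).

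\emph{Step 3: conclusion.} Omitting the index $r$, we deduce from (\ref{laplace}) that $NG[h]+eU[h]$ equals, up to $O(1/N)$,
$$
\frac2{H^3}\Big[m(V-\lambda h)\,m(h^2)+\lambda\,m\big(h^2-\eta(h^2)h\big)\,m(h)-(h^x+h^y)\,m(V-\lambda h)\,m(h)\Big].
$$
In each of the three products, the first function integrated by $m$ is centered under $\eta_r$. By (\ref{duhamel}) and (\ref{average}), the derivative in $r$ of
$$
\exp\left[\frac1N\int_s^re_{r'}\,dr'\right]\Ra_{s,r}(U_r[h])
$$
is $O(e^{-\beta(r-s)}/N+1/N^2)$. Its integral over $[s,u]$ is $O(1/N)$. Since $U_r[h]=e^{O(1/N)}/H_r$, the proposition follows.
\end{proof}

\subsection{A Harnack inequality}

The error in Proposition~\ref{prop-exp} grows with the horizon. We now show that its dependence on the configuration does not. We use two lemmas, whose proofs are given in the appendix.

\begin{lem}\label{lem-coupling}
For $N\geq N_0$ there exists $1\leq T\leq C\log N$ with the following property. For any $s\leq t-T$ and any $\omega,\omega'$, the measures $\Ra_{s,s+T}(\omega,\cdot)$ and $\Ra_{s,s+T}(\omega',\cdot)$, viewed on unordered configurations, have a common part of mass at least $c$.
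\end{lem}

\begin{lem}\label{lem-small}
For $N<N_0$ we have $w_s(\omega)\leq Cw_s(\omega')$ for any $s\leq t$ and any $\omega,\omega'$.
\end{lem}

\begin{theo}\label{theo-harnack}
For any $N\geq2$ and $s\leq u\leq t$ we have
\begin{equation}\label{harnack}
w_s^{x,y}(\omega)=\frac{W_s(x,y)}{H_s(\omega)}~e^{O(1/N)}
\end{equation}
and
\begin{equation}\label{WW}
W_s(x,y)=W_u(x,y)~\exp\left[-\frac1N\int_s^ue_r\,dr+O\Big(\frac1N+\frac{u-s}{N^2}\Big)\right].
\end{equation}
\end{theo}
\begin{proof}
For $N<N_0$, (\ref{harnack}) is Lemma~\ref{lem-small}. Let $N\geq N_0$, so that $T\leq N$. Consider the symmetric function $\phi_s:=H_sw_s$, and set $\varepsilon_s:=\sup\phi_s/\inf\phi_s-1$. Since $H_t=1$, Proposition~\ref{prop-exp} gives $\varepsilon_s\leq C/N$ when $t-s\leq N$.

Otherwise, $\phi_s$ is the image of $\phi_{s+T}$ by the kernel
$$
H_s(\omega)~\Ra_{s,s+T}(\omega,d\omega')/H_{s+T}(\omega').
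$$
By Proposition~\ref{prop-exp}, the mass of this kernel is of order one, and it is independent of $\omega$ up to a factor $e^{O(1/N)}$. By Lemma~\ref{lem-coupling}, the normalized kernel contracts oscillations of symmetric functions by a factor $1-c$. Therefore
$$
1+\varepsilon_s\leq e^{C/N}\,(1+(1-c)\,\varepsilon_{s+T}).
$$
For $N_0$ large we have $e^{C/N}(1-c)\leq1-c/2$, and a backward induction gives $\varepsilon_s=O(1/N)$. As $\eta_s^{\otimes N'}(1/H_s)=1+O(1/N)$, this proves (\ref{harnack}).

Formula (\ref{WW}) follows from $w_s=\Ra_{s,u}(w_u)$, from (\ref{harnack}) and from Proposition~\ref{prop-exp}.
\end{proof}

\section{Particle Gibbs samplers}

\subsection{Refresh probabilities}\label{sec-refresh}

Inserting (\ref{harnack}) into (\ref{def-k}), we find $\Fa_r$-measurable functions $\kappa_r$ such that
\begin{equation}\label{kappa}
k_r(x,y)=\kappa_r(x)\,W_r(x,y)\,e^{O(1/N)},\qquad\kappa_0=1,\qquad c\,1_{r\geq1}\leq N\kappa_r\leq C\quad(0<r<t).
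\end{equation}
For the lower bound we used $\EE_xV_r(\xi^i_r)\geq e^{-v}\inf P_{r-1,r}(V_r)\geq c$, which comes from the event that particle $i$ does not jump during $[r-1,r]$.

We also have $N^{-1}\sum_ih_r(\xi^i_r)/H_r(\xi^{-i}_r)=e^{O(1/N)}$. Hence (\ref{def-a}) and (\ref{harnack}) give, for $r<t$,
\begin{equation}\label{a-mixture}
a_r(x)=e^{O(1/N)}\iint W_r(x,y)~\QQ_{r,z}(dy)~\varpi_{r,x}(dz)
\end{equation}
for some probability measure $\varpi_{r,x}$ on $S$.

Set $\ta_r(x):=\int W_r(x,y)\,\QQ(dy)$. By (\ref{WW}) we have $W_r\asymp W_{r+1}$, and $W_{r+1}$ depends only on the paths after time $r+1$. Using (\ref{dens}) and (\ref{a-mixture}), we obtain for every $z$
\begin{equation}\label{a-comp}
a_r(x)\asymp\int W_r(x,y)\,\QQ_{r,z}(dy)\asymp\ta_{r+1}(x)\asymp\ta_r(x),\qquad\QQ^x_r(a_r)\asymp\oa_r.
\end{equation}
For $r\geq t-1$ all these quantities are of order one. By (\ref{decomp}), (\ref{kappa}) and (\ref{a-comp}) we have $\partial_ra_r\asymp\kappa_ra_r$ on $(0,t)$. Consequently, for every path $x$,
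\begin{equation}\label{a-growth}
c\,e^{c(u-r)/N}\leq a_u(x)/a_r(x)\leq e^{C(u-r)/N}\qquad(0\leq r\leq u\leq t).
\end{equation}
The upper bound remains true for $u>t$.

For a given $u\leq t$ and for $r\leq u$, we set
\begin{equation}\label{def-D}
D_r(x):=\exp\left[-\frac1N\int_r^u(\chi_s(x_s)-\ochi_s)\,ds\right]\qquad\mbox{and}\qquad b_r(z):=\QQ_{r,z}(D_r).
\end{equation}

\begin{lem}\label{lem-b}
For $N\geq N_0$ we have $\sup b_r/\inf b_r\leq1+C/N$ and $\log b_r=O(1/N+u/N^2)$.
\end{lem}
\begin{proof}
The identity $D_r=1-N^{-1}\int_r^u(\chi_s(x_s)-\ochi_s)D_s\,ds$ and (\ref{dens}) give
$$
\osc(b_r)\leq\frac CN\int_r^ue^{-\beta(s-r)}\,\sup b_s~ds.
$$
By the Markov property, $\inf b_s\leq e^{C(s-r)/N}\inf b_r$. The finite number $\varepsilon:=\sup_r\osc(b_r)/\inf b_r$ therefore satisfies $\varepsilon\leq C(1+\varepsilon)/N$, so that $\varepsilon=O(1/N)$. Since $\chi_r(x_r)-\ochi_r$ is centered under $\QQ$, it follows that
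$$
\partial_r\QQ(D_r)=\frac1N\int(\chi_r(x_r)-\ochi_r)\,b_r(x_r)~\QQ(dx)=O(1/N^2)~\QQ(D_r).
$$
As $D_u=1$, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-alpha}]
Take $u=t$ in (\ref{def-D}). Proposition~\ref{prop-exp}, which does not use $(H_\star)$, gives
\begin{equation}\label{minor}
k_0(x,y)=D_0(x)\,D_0(y)~e^{-\Sigma_t/N+O(1/N+t/N^2)}\geq e^{-Ct/N}.
\end{equation}
We have $\log\QQ(D_0)=O(1/N+t/N^2)$, by Lemma~\ref{lem-b} if $N\geq N_0$ and trivially otherwise. Integrating (\ref{minor}) in $y$ yields
\begin{equation}\label{quenched}
\PP_x(\sigma=0)=\exp\left[-\frac1N\int_0^t\chi_s(x_s)\,ds+O\Big(\frac1N+\frac t{N^2}\Big)\right].
\end{equation}
Integrating it in both variables yields the expansion of $\log\alpha$, as well as $\alpha\geq e^{-Ct/N}$. The bound $\alpha\leq e^{-ct/N}$ follows from $a_t=1-1/N$ and from $\partial_r\log a_r\geq c/N$ on $(1,t)$.

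Suppose now that the model is time homogeneous. It is classical that (\ref{stab}) then implies $\Vert\eta_s-\eta_\infty\Vert_{\rm tv}\leq Ce^{-\beta s}$ and $\Vert h_s-h\Vert\leq C(e^{-\beta s}+e^{-\beta(t-s)})$; see~\cite{dm-stab,dm-sch}. Hence $\Sigma_t=\Theta t+O(1)$.

Let $t,t'\geq1$, and indicate the horizon by a superscript. By (\ref{harnack}) we have $W_0^{t+t'}\asymp W_0^t\,W_t^{t+t'}$. Again by (\ref{harnack}), and because $\int_0^\infty\vert\lambda_{t+s}-\lambda_s\vert ds\leq C$, the last factor is comparable to $W_0^{t'}$ evaluated on the shifted paths. By (\ref{dens}) and (\ref{a-comp}), its conditional mean given the two paths up to time $t$ is comparable to $\alpha_{N,t'}$. The restriction of $\QQ_{t+t'}$ to $[0,t]$ is comparable to $\QQ_t$, by (\ref{stab}). Therefore
$$
\alpha_{N,t+t'}\asymp\alpha_{N,t}~\alpha_{N,t'}.
$$
Fekete's lemma provides $\Theta_N$ such that $\log\alpha_{N,t}=-\Theta_Nt/N+O(1)$. Letting $t\to\infty$ in the expansion of $\log\alpha_{N,t}$ gives $\Theta_N=\Theta+O(1/N)$.
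\end{proof}

\subsection{A Hardy type inequality}

The weight $W_r$ makes the old and the new path dependent after their branching time. We introduce averaging operators adapted to this weight. Let $\ell:=1+\beta^{-1}\log N$. For $u>0$ with $u+\ell<t$, set
$$
M_uf(x):=\frac1{\QQ(\ta_{u+\ell})}\int f(x')~\ta_{u+\ell}(x')~\QQ_u^{\circ,x}(dx')\qquad\mbox{with}\qquad\QQ_u^{\circ,x}(dx'):=\frac{\QQ^x_u(dx')}{p_{u,u+\ell}(x_u,x'_{u+\ell})}.
$$
When $u+\ell\geq t$ we have $W_{u+\ell}=\ta_{u+\ell}=1$, and we use the same definition with $\QQ^{\circ,x}_u:=\QQ_u^x$. In particular $M_uf=f$ for $u\geq t$.

By (\ref{dens}), $\QQ_u^{\circ,x}$ is a probability measure with density $e^{O(1/N)}$ with respect to $\QQ^x_u$. Under it, the path after time $u+\ell$ has the same law as under $\QQ$. Thus $M_u$ is a Markov operator onto $\Fa_u$-measurable functions, and it fixes these functions. Since $\ell\leq CN$, (\ref{a-comp}) and (\ref{a-growth}) give
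\begin{equation}\label{M-comp}
M_u(x,dx')\asymp a_u(x')~\QQ_u^x(dx')/\oa_u.
\end{equation}

The probability measure proportional to $W_{u+\ell}\,(\QQ_u^{\circ,x}\otimes\QQ_u^{\circ,y})$ has marginals $M_u(x,\cdot)$ and $M_u(y,\cdot)$. Jensen's inequality therefore yields
\begin{equation}\label{jensen}
\iint(f(x')-f(y'))^2\,W_{u+\ell}(x',y')\,\QQ^x_u(dx')\,\QQ^y_u(dy')\geq e^{-C/N}\,\QQ(\ta_{u+\ell})\,(M_uf(x)-M_uf(y))^2.
\end{equation}
Combining this with (\ref{WW}) and (\ref{kappa}), we obtain for $s\leq u$ and $s<t$
\begin{equation}\label{I-lower}
\Ia_s(f)\geq c\,e^{-C(u-s)/N}~\kappa_s~\oa_u~\Var(M_uf\,|\,\Fa_s).
\end{equation}

\begin{prop}\label{prop-hardy}
For any path $x$, any $0\leq r<t$ and any $u\geq r+N$ we have
\begin{equation}\label{hardy}
\QQ_r^x\left((a_r+\oa_r)\,(f-M_uf)^2\right)\leq C\,e^{-c(u-r)/N}~\Ea_r^x(f).
\end{equation}
In addition,
\begin{equation}\label{poincare}
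\QQ\left((a_0+\alpha)\,(f-\QQ(f))^2\right)\leq C\,\Ea(f).
\end{equation}
\end{prop}
\begin{proof}
Write $\EE$ and $\Vert\cdot\Vert_2$ for the expectation and the $L^2$ norm under $\QQ^x_r$. Set $J_u:=\EE(a_u(f-M_uf)^2)$. Both $J_u$ and the left side of (\ref{hardy}) vanish for $u\geq t$, so let $r+N\leq u<t$.

For any $\Fa_u$-measurable $\phi$ we have $f-M_uf=(f-\phi)-M_u(f-\phi)$. Jensen's inequality, (\ref{a-comp}) and (\ref{M-comp}) then give $J_u\leq C\,\EE(a_u(f-\phi)^2)$. Let $u':=u+LN$ and $\phi:=\EE(M_{u'}f\,|\,\Fa_u)$. By (\ref{a-comp}) and (\ref{a-growth}),
$$
J_u\leq Ce^{-cL}\,J_{u'}+C\,\oa_{u'}~\EE\Var(M_{u'}f\,|\,\Fa_u),
$$
with constants that do not depend on $L$. Fix $L$ so that $Ce^{-cL}\leq1/2$.

Now integrate (\ref{I-lower}), with $u'$ in place of $u$, over $s\in[u-N/2,u]$. On this interval $s\geq r+1$ and $\kappa_s\geq c/N$, and the mean conditional variance given $\Fa_s$ dominates the one given $\Fa_u$. The last term above is thus at most $C\Ea^x_r(f)$. Hence $J_u\leq J_{u'}/2+C\Ea_r^x(f)$, and by iteration
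\begin{equation}\label{J-bound}
J_u\leq C\,\Ea_r^x(f)\qquad\mbox{for all}\quad u\geq r+N.
\end{equation}

By (\ref{a-comp}) and (\ref{a-growth}) we have $\EE(a_u\,|\,\Fa_{u+N})\geq c\,\oa_u$. Therefore
$$
\oa_u\,\Vert M_{u+N}f-M_uf\Vert_2^2\leq C\,\EE\left(a_u(M_{u+N}f-M_uf)^2\right)\leq C\,(J_u+J_{u+N})\leq C\,\Ea^x_r(f).
$$
We sum the square roots along $u,u+N,u+2N,\ldots$ until $t$ is reached. By (\ref{a-growth}) the series is dominated by a geometric one, so that $\oa_u\Vert f-M_uf\Vert_2^2\leq C\Ea_r^x(f)$. Together with (\ref{J-bound}) and (\ref{a-growth}), this proves (\ref{hardy}).

Finally, let $\phi:=\QQ(M_Nf)$. By (\ref{a-comp}), and by (\ref{I-lower}) with $s=0$,
$$
\QQ\left((a_0+\alpha)(M_Nf-\phi)^2\right)\leq C\,\oa_N\Var(M_Nf)\leq C\,\Ia_0(f).
$$
Adding (\ref{hardy}) with $r=0$ and $u=N$, we get (\ref{poincare}) with $\phi$ in place of $\QQ(f)$. This also gives $\alpha\,(\phi-\QQ(f))^2\leq C\Ea(f)$, and (\ref{poincare}) follows.
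\end{proof}

\subsection{The spectral gap}\label{sec-gap}

This section proves Theorem~\ref{theo-gap}. Let $\delta:=\log(2+t\wedge N)/N$, and write $A\approx B$ when $A=Be^{O(\delta)}$.

\emph{Lower bound.} For $N<N_0$ the bound follows from (\ref{poincare}). Let $N\geq N_0$ and $u:=t\wedge(LN\log N)$, where $L$ is a large constant. Set $F:=M_uf$. If $u=t$ then $F=f$, and otherwise (\ref{hardy}) applies. In both cases,
\begin{equation}\label{f-F}
\QQ((f-F)^2)\leq CN^{-2}~\Ea(f)/\alpha.
\end{equation}
It is thus enough to prove that $\alpha\Var(F)\leq e^{C\delta}\Ea(f)$.

We use (\ref{def-D}) with this value of $u$, and we set $\gamma_r:=N^{-1}\int_0^r\ochi_s\,ds$ and $\ta:=\ta_{u+\ell}$. Observe that $u/N^2\leq C\delta$ and $\log(2+u)\leq CN\delta$. Also $W_u\approx W_{u+\ell}$, because either $u=t$ or $\ell/N\leq C\delta$. By (\ref{WW}) and Lemma~\ref{lem-b}, for $r\leq u$,
\begin{equation}\label{product}
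W_r(x,y)\approx e^{\gamma_r-\gamma_u}\,D_r(x)\,D_r(y)~W_{u+\ell}(x,y)\qquad\mbox{and}\qquad b_r\approx1.
\end{equation}
We integrate in $y$, conditioning first on $\Fa_u$ and using (\ref{dens}). By (\ref{kappa}) and (\ref{a-mixture}), for $r<u$,
$$
a_r\approx e^{\gamma_r-\gamma_u}D_r\,\ta,\qquad\partial_ra_r\approx\kappa_r\,a_r,\qquad\alpha\approx e^{-\gamma_u}\,\QQ(\ta).
$$
Dividing the identity $a_j=a_0+\int_0^j\partial_ra_r\,dr$ by $e^{-\gamma_u}\ta$, we get
\begin{equation}\label{mass}
D_0+\int_0^j\kappa_r\,e^{\gamma_r}D_r\,dr\approx e^{\gamma_j}D_j\qquad(0\leq j<u).
\end{equation}

The process $F_r(x):=\QQ^x_r(D_rF)/\QQ_r^x(D_r)$, $r\leq u$, is a martingale under the probability measure $\QQ^\star\propto D_0\,\QQ$. Moreover $F_0$ is constant and $F_u=F$. For integers $0\leq j<u$, set $\Delta_j:=F_{(j+1)\wedge u}-F_j$. By (\ref{kappa}), (\ref{jensen}) and (\ref{product}), for $r<u$,
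\begin{align*}
\Ia_r(f)(x)&\geq e^{-C\delta}\,\alpha\,\kappa_r\,e^{\gamma_r}~\frac12\iint(F(x')-F(y))^2D_r(x')D_r(y)\,\QQ^x_r(dx')\,\QQ^x_r(dy)\\
&=e^{-C\delta}\,\alpha\,\kappa_r\,e^{\gamma_r}~\QQ_r^x(D_r)~\QQ_r^x(D_r(F-F_r)^2).
\end{align*}
Here $\QQ_r^x(D_r)\approx1$, and by orthogonality of the increments the last factor is at least $\sum_{j\geq r}\QQ^x_r(D_r\Delta_j^2)$. We insert this into (\ref{forms}) and use (\ref{mass}). Since $\QQ(D_j\,|\,\Fa_{(j+1)\wedge u})\approx1$, we obtain
$$
\Ea(f)\geq e^{-C\delta}\,\alpha\sum_je^{\gamma_j}\,\QQ(\Delta_j^2).
$$
We have $\ochi_s\geq2\lambda_s\geq c$ for $s\geq1$. Hence $e^{\gamma_j}\geq e^{-C/N}(1+\varepsilon_j)$ with $\varepsilon_j:=c\,(j+1)/N$, and
\begin{equation}\label{E-lower}
\Ea(f)\geq e^{-C\delta}\,\alpha\sum_j(1+\varepsilon_j)~\QQ(\Delta_j^2).
\end{equation}

By the first assertion of Lemma~\ref{lem-b}, the conditional law of the path up to time $(j+1)\wedge u$ given $\Fa_j$, under $\QQ^\star$, has density $1+O(1/N)$ with respect to the one under $\QQ$. As $\QQ^\star(\Delta_j\,|\,\Fa_j)=0$, we deduce that $\Vert\QQ(\Delta_j\,|\,\Fa_j)\Vert_2\leq C\Vert\Delta_j\Vert_2/N$ in $L^2(\QQ)$. The Doob decomposition under $\QQ$ and the Cauchy-Schwarz inequality give
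$$
\Var(F)\leq\Big[\Big(\sum_j\Vert\Delta_j\Vert_2^2\Big)^{1/2}+\frac CN\sum_j\Vert\Delta_j\Vert_2\Big]^2\leq\Big(1+\sum_j\frac{C^2}{N^2\varepsilon_j}\Big)\sum_j(1+\varepsilon_j)\Vert\Delta_j\Vert^2_2.
$$
The first factor on the right is $1+O(\log(2+u)/N)=1+O(\delta)$. With (\ref{f-F}) and (\ref{E-lower}), this proves that $\gap(\KK)\geq e^{-C\delta}\alpha$.

\emph{Upper bound.} By $(H_\star)$ there exists an $\Fa_1$-measurable function $f$ with $\Var(f)>0$. For this function $\Ia_r(f)=0$ when $r\geq1$. When $r<1$ we have $(\QQ_1^x\otimes\QQ_1^y)(W_r)\approx\alpha$ for all $x$ and $y$. This follows from (\ref{product}) if $N\geq N_0$, and from (\ref{a-comp}) otherwise. Hence $\Ia_r(f)\leq e^{C\delta}\alpha\,\kappa_r\Var(f\,|\,\Fa_r)$, and
$$
\Ea(f)\leq e^{C\delta}\,\alpha\,(1+C/N)\Var(f).
$$
This completes the proof of Theorem~\ref{theo-gap}.\qed

\subsection{Mixing times}\label{sec-mix}

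Until the first refresh, the law of the chain may be singular with respect to $\QQ$, so the spectral gap alone does not control the mixing time. We first estimate the time spent between successive minima of the branching times.

Fix $0\leq r<t$ and a path $x$ with $\kappa_r(x)>0$. After a step from $x$ with $\sigma=r$, the new path has density
$$
\pi:=k_r(x,\cdot)/\QQ^x_r(k_r(x,\cdot))\asymp W_r(x,\cdot)/a_r(x)
$$
with respect to $\QQ^x_r$. By self-adjointness, the occupation density of the chain from then on, until the next step with $\sigma\leq r$, is
$$
g:=\sum_{n\geq0}(\KK^{(r,\infty]})^n\,\pi.
$$
This function is bounded, by (\ref{minor}).

\begin{lem}\label{lem-green}
For any $\Lambda\geq1$ we have
$$
\QQ^x_r\left((a_r+\oa_r)~1_{\{\oa_rg\geq\Lambda\}}\right)\leq C\,\oa_r\,\Lambda^{-1-c}.
$$
In particular, the mean waiting time $\QQ_r^x(g)$ is at most $C/\oa_r$.
\end{lem}
\begin{proof}
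Let $u>r$, and let $y$ agree with $x$ up to time $r$ (there is no constraint if $r=0$). Set $\psi_u:=\QQ^y_u(a_ug)$. We integrate the equation $g=\pi+\KK^{(r,u]}g+\KK^{(u,\infty]}g$ against $\QQ^y_u$. By self-adjointness the last term gives $\QQ^y_u((1-a_u)g)$, so that
$$
\psi_u=\QQ_u^y(\pi)+\int_r^{u\wedge t}ds\int\QQ^y_s(dx')\,g(x')\int\QQ^y_u(dy')\,k_s(y',x').
$$
By (\ref{WW}), (\ref{a-comp}) and (\ref{a-growth}), we have $\int W_s(x',y')\,\QQ^y_u(dy')\leq Ce^{C(u-s)/N}a_s(x')$ for every $x'$ and $s\leq u$. Hence
$$
\psi_u\leq Ce^{C(u-r)/N}+\frac CN\int_r^ue^{C(u-s)/N}\,\psi_s\,ds.
$$
Gronwall's lemma and (\ref{M-comp}) provide a constant $C_1$ such that
$$
\oa_r\,M_ug\leq C_1\,e^{C_1(u-r)/N}.
$$

For bounded $\Lambda$ the lemma follows from (\ref{a-comp}). For large $\Lambda$, choose $u\geq r+N$ so that the right side above equals $\Lambda/2$. Set $K:=\Lambda/\oa_r$ and $\phi:=g\wedge K$. We have
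$$
(\phi(x')-\phi(y'))^2\leq(\phi(x')-\phi(y'))\,(g(x')-g(y')).
$$
The polarized form of (\ref{forms}) therefore gives
$$
\Ea^x_r(\phi)\leq\QQ^x_r(\phi\,(I-\KK^{(r,\infty]})g)=\QQ^x_r(\phi\,\pi)\leq K.
$$
On $\{g\geq K\}$ we have $\phi-M_u\phi\geq K/2$. By (\ref{hardy}), the quantity to be estimated is at most
$$
CK^{-1}e^{-c(u-r)/N}=C\,\oa_r\,\Lambda^{-1}\,(\Lambda/(2C_1))^{-c/C_1}.
$$
The last assertion follows by integrating in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-mix}]
Start the chain from an arbitrary path $x$.

\emph{Step 1: the first refresh.} Call a step a record if its branching time is finite and smaller than all the previous ones. The first record occurs after at most two steps on average. After a record with value $r>0$, Lemma~\ref{lem-green} shows that the next one occurs after at most $C/\oa_r$ steps on average, conditionally on the past. By (\ref{a-growth}), its value is at most $(r-N)^+$ with conditional probability at least $c$. The mean number of records with values in $(jN,(j+1)N]$ is thus at most $1/c$. Using (\ref{a-growth}) again, the mean time of the first refresh is at most
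$$
2+C\sum_{0\leq j<t/N}1/\oa_{jN}\leq C/\alpha.
$$

\emph{Step 2: the second refresh.} Let $\zeta$ be the time of the second refresh and let $Y$ be the path that it produces. By Lemma~\ref{lem-green} with $r=0$, we have $\EE_x(\zeta)\leq C/\alpha$. Set $\nu:=a_0\,\QQ/\alpha$. The same lemma gives $\Vert\alpha g\Vert_{L^q(\nu)}\leq C$ for some constant $q\in(1,2]$.

Conditionally on the path that precedes the first refresh, the law of $Y$ is the image of $(\alpha g)\,\nu$ by the Markov kernel $k_0(x',y)\,\QQ(dy)/a_0(x')$. This kernel is $\nu$-reversible, so it is a contraction of $L^q(\nu)$. The law of $Y$ therefore has a density with respect to $\nu$ whose $L^q(\nu)$ norm is at most $C$.

\emph{Step 3: deterministic times.} Let $\QQ(f)=0$ and $\Vert f\Vert\leq1$, and set $f^\star:=\sup_{j\geq n}\vert\KK^jf\vert\leq1$. By (\ref{minor}), $\KK^jf$ tends to zero uniformly, so that $f^\star\leq\sum_{j\geq n}\vert\KK^j(I-\KK)f\vert$. By (\ref{poincare}), (\ref{positive}) and the spectral theorem,
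$$
\Vert\KK^j(I-\KK)f\Vert^2_{L^2(\nu)}\leq\frac C\alpha~\Ea(\KK^j(I-\KK)f)\leq\frac C\alpha\sup_{0\leq\theta\leq1}\theta^{2j}(1-\theta)^3\leq\frac C{\alpha j^3}.
$$
Hence $\nu((f^\star)^2)\leq C/(n\alpha)$. Let $q'\geq2$ be the exponent conjugate to $q$. The Markov property at time $\zeta$ and H\"older's inequality give
$$
\vert\KK^{2n}f(x)\vert\leq\PP_x(\zeta>n)+\EE_x(f^\star(Y))\leq C\,(n\alpha)^{-1}+C\,(n\alpha)^{-1/q'}.
$$
This is at most $1/4$ when $n\alpha$ is a large enough constant. Therefore $\nmix\leq C/\alpha$.

\emph{Step 4: the remaining bounds.} The Dobrushin coefficient is submultiplicative, so $\dob(\KK^n)\leq2e^{-cn\alpha}$. The bound $(1-e^{-Ct/N})^n$ follows from (\ref{minor}).

For a centered bounded $f$ and all $j$, we have $\Vert\KK^{nj}f\Vert_{L^2(\QQ)}\leq\dob(\KK^n)^j\osc(f)$. The spectral measure of $f$ is thus supported in $[0,\dob(\KK^n)^{1/n}]$. By density, $(1-\gap(\KK))^n\leq\dob(\KK^n)$. In particular $\nmix\geq1/(2\gap(\KK))$, which is at least $c/\alpha$ by Theorem~\ref{theo-gap}.
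\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of Lemma~\ref{lem-coupling}}

We use an equivalent description of the system with two frozen lines. There are $N+2$ slots: one for each of the $N'$ particles, two for $x$ and two for $y$. A particle dies at rate $(1+2/N)V$. It is replaced by a child of the occupant of a uniformly chosen slot, possibly its own. We write $\xi_r(g):=\sum_ig(\xi_r^i)$ and $m_r:=m(\xi_r)$.

\emph{Step 1: a law of large numbers.} This step is the usual perturbation argument~\cite{dm-2000,rousset}. For $g_r=\oQ_{r,u}(g_u)$, adding the contributions of the motion and of the jumps gives
\begin{equation}\label{semimart}
d\xi_r(g_r)=\left[(\xi_r(V_r)/N-\lambda_r)\,\xi_r(g_r)+O(\Vert g_r\Vert)\right]dr+d\mathcal{M}_r(g).
\end{equation}
The martingale $\mathcal{M}$ consists of the compensated sum of the jumps and of one motion martingale for the life of each particle. The motion martingales are orthogonal, and each varies by $O(\sup\Vert g_r\Vert)$ over a unit interval. Solving (\ref{semimart}) on an interval $[r,r']$ of length at most one, we get
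$$
m_{r'}(g_{r'})=E\,(m_r(g_r)+\epsilon(g))\qquad\mbox{with}\qquad\Vert\epsilon(g)\Vert_2\leq CN^{-1/2}\sup_{[r,r']}\Vert g\Vert,
$$
where the random factor $E\asymp1$ does not depend on $g$.

Apply this to $f_r:=\oQ_{r,u}(f-\eta_u(f))$ and to $g_r:=\oQ_{r,u}(1)$. By (\ref{stab}), the ratio $m_r(f_r)/m_r(g_r)$ is $O(e^{-\beta(u-r)}\Vert f\Vert)$, and its increment on $[r,r']$ is $O(N^{-1/2}e^{-\beta(u-r)}\Vert f\Vert)$ in $L^2$. Summing the increments, we obtain for any configuration at time $s$
\begin{equation}\label{lln}
\Vert m_u(f)-\eta_u(f)\Vert_2\leq C\,\Vert f\Vert\,(e^{-\beta(u-s)}+N^{-1/2}).
\end{equation}

\emph{Step 2: the coupling.} Run two systems $\xi$ and $\xi'$ from $\omega$ and $\omega'$, independently, during a time $\beta^{-1}\log N$. We take the end of this period as the new origin of time. From then on the right side of (\ref{lln}) is $O(\Vert f\Vert N^{-1/2})$, for each system.

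The particles are divided into pairs of \emph{twins}, one in each system, and \emph{singles}. Twins share their position and their motion, and they die together. Each system has the same number $n_r$ of singles, and initially all particles are singles. We match the slots of the two systems: a twin with its twin, a frozen slot with the same frozen slot, and singles with singles in an arbitrary way. The rules are as follows.
\begin{itemize}
\item Let $R$ and $R'$ be the total death rates of the singles. At rate $R\wedge R'$ one single dies in each system. At rate $\vert R-R'\vert$ a single dies alone, in the system with the larger rate. A dying single is chosen with probability proportional to $V$.
\item When two particles die together, matched slots are used. The two children are singles if these slots are held by singles, and they are twins otherwise. The child born at a lone death is a single. Newborn singles move independently.
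\item At each integer time, the singles of the two systems are paired off. Independently for each pair, we sample in advance two free paths for the next unit of time, with equal endpoints with probability at least $\rho$. This is possible by $(H_0)$. If the endpoints are equal and both particles survive, they become twins at the end of this unit of time.
\end{itemize}
In each system the jump rates depend only on its own state, and the free motions have the correct law. Each system is therefore a copy of the original one. Deaths of singles and births from singles occur at total rate $O(n_r)$. With $d_j:=\EE(n_j)$, it follows that $\EE(n_r)\leq Cd_j$ on $[j,j+1]$.

\emph{Step 3: lone deaths are rare.} Set $\Delta_r:=\xi_r-\xi'_r$ and $f_r:=\oQ_{r,u}(V_u-\lambda_u)$. At time $u$ we have $R-R'=(1+2/N)\,\Delta_u(f_u)$. By (\ref{semimart}), the drift of $\Delta_r(f_r)$ is
$$
(\xi_r(V_r)/N-\lambda_r)\,\Delta_r(f_r)+\Delta_r(V_r)\,\xi'_r(f_r)/N+O(\Vert f_r\Vert).
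$$
We have $\eta_r(f_r)=0$, $\vert\Delta_r(g)\vert\leq2n_r\Vert g\Vert$ and $n_r^2\leq Nn_r$. By (\ref{lln}) and the Cauchy-Schwarz inequality, the mean absolute value of this drift on $[j,j+1]$ is at most $C\Vert f_r\Vert(1+\sqrt{d_j})$.

In the increment of $\mathcal{M}(f)-\mathcal{M}'(f)$ over $[j,(j+1)\wedge u]$, the motions of the twins cancel. So do the jumps that involve no single. Three kinds of terms remain.
\begin{itemize}
\item The motion martingales of the singles present at time $j$. Given the past of both systems before the paths are sampled, they are orthogonal in the filtration of their own system.
\item The motion martingales of the singles born later, whose mean number is $O(d_j)$.
\item The compensated sum of the jumps that involve a single, whose mean number is $O(d_j)$.
\end{itemize}
The last two are martingales in the joint filtration, which includes the paths sampled in advance. Each of the three sums is thus $O(\sqrt{d_j}\,\sup\Vert f_r\Vert)$ in $L^2$. By (\ref{stab}), we conclude that at any time in $[j,j+1]$,
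\begin{equation}\label{lone}
\EE\vert R-R'\vert\leq A_j:=CNe^{-\beta j}+C\sum_{i\leq j}e^{-\beta(j-i)}\,(1+\sqrt{d_i}).
\end{equation}

\emph{Step 4: the number of singles decreases.} Let $L_j\asymp d_j$ be the mean sum of $h_j$ over the singles of $\xi$ at time $j$. Let $B_r$ be the point measure of their descendants in $\xi$. In the filtration of this system, the drift of $B_r(h_r)$ is
$$
(\xi_r(V_r)/N-\lambda_r)\,B_r(h_r)-\frac2N\,B_r(V_rh_r).
$$
We have $B_r(1)\leq N$ and $\EE B_r(1)\leq Cd_j$ on $[j,j+1]$. Hence (\ref{lln}) gives $\EE B_{j+1}(h_{j+1})\leq L_j+C\sqrt{d_j}$.

Just before time $j+1$, a single of $\xi$ either belongs to $B_{j+1}$ or descends from a child born at a lone death in $[j,j+1]$. By (\ref{lone}), the second group has mean size $O(A_j)$. Each pair formed at time $j$ turns into twins with probability at least $\rho\,e^{-4v}$. Therefore
$$
L_{j+1}\leq(1-c)\,L_j+CNe^{-\beta j}+C\sum_{i\leq j}e^{-\beta(j-i)}\,(1+\sqrt{L_i}).
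$$
We bound $\sqrt{L_i}$ by $\varepsilon L_i+1/\varepsilon$, where $\varepsilon$ is a small constant. Since $L_0\leq CN$, an induction gives $L_j\leq C(1+Ne^{-c'j})$ with $c':=\min(\beta/2,c/4)$.

\emph{Step 5: conclusion.} For some $j\leq C\log N$ we now have $d_j\leq C_2$, where $C_2$ is a constant. Thus $n_j\leq2C_2$ with probability at least $1/2$. On this event, with conditional probability at least $c$, all the pairs receive equal endpoints and no single dies or gives birth during the next unit of time. The two configurations then coincide.

The total time used is $T\leq C\log N$. By (\ref{lln}), the integral of $\vert\xi_r(V_r)/N-\lambda_r\vert$ over this whole period has mean at most $C(1+T/\sqrt N)\leq C$, and the same holds for $\xi'$. By Markov's inequality, with probability at least $c$ the configurations coincide and both exponential weights in the definition of $\Ra$ are at least $c$. This proves the lemma.\qed

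\subsection*{Proof of Lemma~\ref{lem-small}}

Here constants may depend on $N$. The lemma is clear if $N=2$ or if $t-s\leq N$. We may therefore assume that $N'\geq1$ and $u:=s+N<t$.

A \emph{schedule} $A$ is a finite list of jump times in $(s+1,u)$, each with a jumping particle and a target. We write $\vert A\vert$ for the number of jumps, and $dA$ for the Lebesgue measure on the ordered times multiplied by the counting measure on the labels. Let $\Phi_A(\omega)$ be the mean of $w_u(\xi_u)$ when the particles start from $\omega$ at time $s+1$, move freely, and perform exactly the jumps of $A$.

We say that $A$ is \emph{simple} if each jump is made by a particle that has neither jumped nor been a target before. A simple schedule has at most $N'$ jumps, so one of the $N'+1$ unit intervals of $(s+1,u)$ contains none. Applying $(H_0)$ to all the particles on that interval gives
\begin{equation}\label{simple}
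\Phi_A(\omega)\leq\rho^{-2N'}\,\Phi_A(\omega')\qquad\mbox{for any simple $A$ and any $\omega,\omega'$.}
\end{equation}
Fix a configuration $\omega_0$ and set $\Psi:=\int_{\rm simple}\Phi_A(\omega_0)\,dA$. We show that $w_s\asymp\Psi$.

Expanding over the jumps and using $V\leq v$, we have
$$
w_{s+1}(\omega)\leq C\int v^{\vert A\vert}\,\Phi_A(\omega)\,dA.
$$
Given $A$, keep only the times at which an ancestral line of the final particles splits or leaves a frozen path. Their number equals the number of particles at time $s+1$ with no descendant at time $u$. Let these particles perform the retained jumps, one each. We obtain a simple schedule $A'$, whose times are among those of $A$, with the same ancestral forest. Since $w_u$ is symmetric, $\Phi_A=\Phi_{A'}$. Summing over the labels of $A$ and integrating over the discarded times costs a factor at most $C\sum_lC^l/l!$. With (\ref{simple}) this gives $w_{s+1}\leq C\Psi$, and hence $w_s\leq C\Psi$.

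Conversely, in the expansion of $w_s(\omega)$ keep only the histories that have no jump in $[s,s+1]$ and then follow a simple schedule. The exponential factors are bounded below. Before its jump, a jumping particle has moved freely since time $s$, independently of the paths of the other jumping particles before their jumps, and independently of $\xi_u$. By (\ref{PV}), the mean of its jump rate is at least $c$. Using (\ref{simple}) again, we get $w_s\geq c\,\Psi$.\qed

\end{document}
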